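\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The Vandermonde determinant and integration by parts]
{The $b$-function of the Vandermonde Determinant and Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give short proofs of the main theorems of Bapat and Walters on the Bernstein-Sato polynomial of the Vandermonde determinant $\xi$ and of its analogues for other root systems.

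  For an irreducible Coxeter arrangement of $d$ hyperplanes in dimension $n$, we obtain the root $-n/d$ from the inequality of arithmetic and geometric means.
  We obtain the duality between $\calD[s]\xi^s$ and $\calD[s]\xi^{-s-1}$, and with it the symmetry of the roots, from a dimension count and the Leibniz rule.
  Each argument ends with an integration by parts.
\end{abstract}
\maketitle

\section{Introduction}

Let $\calD$ be the Weyl algebra of $X=\bbC^n$, and put $A=\calD[s]$.
By a theorem of Bernstein \cite{ber:72}, every nonzero polynomial $f$ on $X$ satisfies an equation
\begin{equation}\label{eq:bernstein}
  P(s)f^{s+1}=b(s)f^s,\qquad P(s)\in A,\quad 0\neq b(s)\in\bbC[s].
\end{equation}
The polynomials $b(s)$ that occur are the multiples of a single monic polynomial $b_f(s)$, the \emph{$b$-function} of $f$.
This paper gives elementary proofs of the main theorems of Bapat and Walters \cite{bap.wal:15} on $b$-functions of reflection arrangements.

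Let $W$ be a nontrivial finite reflection group on $\bbR^n$ with positive roots $R^+$, viewed as linear forms, and set
\[
  \xi=\prod_{\alpha\in R^+}\alpha,\qquad d=\deg\xi.
\]
Then $w\xi=\det(w)\xi$ for $w\in W$.
The symmetric group on $n\geq2$ letters gives the Vandermonde determinant $\xi_n=\prod_{i<j}(x_i-x_j)$.

We write $P\mapsto P^*$ for the formal adjoint, the anti-automorphism of $A$ that fixes $x_j$ and $s$ and negates $\partial_j$.
It turns right modules into left modules.
With this convention, the \emph{Verdier dual} of a left $A$-module $M$ is $\mathrm{R}\!\Hom_A(M,A)[n]$.
The principal result of \cite{bap.wal:15} on $\xi_n$ is the following.

\begin{theorem}[{\cite[Theorem 1.2]{bap.wal:15}}]\label{thm:dual}
  The Verdier dual of $A\xi_n^s$ is $A\xi_n^{-s-1}$.
  That is, $\Ext^p_A(A\xi_n^s,A)$ vanishes for $p\neq n$ and is isomorphic to $A\xi_n^{-s-1}$ for $p=n$.
\end{theorem}

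\begin{corollary}[{\cite[Corollary 1.3]{bap.wal:15}}]\label{cor:symmetry}
  We have $b_{\xi_n}(-s-2)=\pm b_{\xi_n}(s)$.
\end{corollary}

Our proofs, in Section~\ref{sec:duality}, apply to every free arrangement.
In that generality the statements are due to Narv\'aez Macarro \cite[Corollary 3.6 and Theorem 4.1]{nar:15}, whose argument is the closest to ours.
It has three steps.
First, a certain sequence of symbols is regular.
This is derived in \cite{nar:15} from the theorem that locally quasi-homogeneous free divisors are of linear Jacobian type \cite{cal.nar:02}, and is treated for $\xi_n$ in \cite{bap.wal:15} by two Gaussian eliminations.
Second, a logarithmic Spencer complex resolves $A\xi^s$.
Third, its dual is found from a duality formula for extensions of Lie-Rinehart algebras, in the derived category.
For the last two steps, \cite{bap.wal:15} refers to \cite{nar:15}.

We prove all three steps.
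The first becomes an evaluation of two kinds of vector fields at a point.
For the second we keep the usual filtration argument \cite{cal:99,nar:15}, but we write the complex as the matrix of the exterior derivative.
The third step is then the Leibniz rule.
It needs neither the ring of logarithmic differential operators nor the trace computations by which such duals are identified in \cite{cas.uch:01,bat:20}.
The dimension count follows the idea of K.~Saito's logarithmic stratification \cite{sai:80}, as in \cite{wal:17}.
Using the wedge product to dualize a logarithmic de Rham complex is classical for normal crossings \cite[Appendix A]{esn.vie:86}.

The other main result of \cite{bap.wal:15} is a case of the $n/d$ conjecture, to which Budur, Musta\c{t}\u{a}, and Teitler \cite{bud.mus.tei:11} reduced the Strong Monodromy Conjecture for arrangements.

\begin{theorem}\label{thm:n-over-d}
  If $W$ acts irreducibly on $\bbR^n$, then $b_\xi(-n/d)=0$.
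\end{theorem}

Taking for $W$ the Weyl group of a simple Lie algebra, acting on the real span of the coroots, gives \cite[Theorem 1.4]{bap.wal:15}.
The original proof uses Opdam's formula for the $b$-function of the discriminant \cite{opd:89}, the surjectivity of the Harish-Chandra homomorphism, and M.~Saito's bound on the roots for an arrangement.
Walther \cite{wal:17} proved the conjecture for tame arrangements.
Proofs for all arrangements have recently been given by Davis and Yang \cite{dav.yan:26}, using multivariate $V$-filtrations, and by Wu \cite{wu:26}, using nearby cycles and vanishing theorems on a resolution.

Nearer to our approach is the case in which $n/d$ is the log canonical threshold \cite[Theorem 2]{bud.sai.yuz:11}.
That condition can be checked, one flat at a time, from Musta\c{t}\u{a}'s computation of multiplier ideals \cite{mus:06}; for type $A$ see \cite[Section 6]{bap.wal:15}.
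In Section~\ref{sec:n-over-d} we replace both the computation and the check by a product identity.
Covering linear forms evenly by bases is a device familiar from the Brascamp-Lieb inequalities \cite{bar:98}, and the passage from a divergent integral to a root is Bernstein's argument (compare \cite[Theorem 10.6]{kol:97}).

The statements proved here are thus known, and our contribution lies in the proofs.
Apart from the existence of \eqref{eq:bernstein}, they use only textbook algebra and calculus.
We do not address the formula for $b_{\xi_n}$ conjectured in \cite{bap.wal:15}.

\section{The root \texorpdfstring{$-n/d$}{-n/d} and the discriminant}
\label{sec:n-over-d}

The identity $\xi_n^2=\pm\prod_i\prod_{j\neq i}(x_i-x_j)$ writes the discriminant as a product of normal crossings polynomials, one for each $i$.
Irreducibility forces an identity of this kind in every type.

\begin{lemma}\label{lem:bases}
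  Suppose that $W$ is irreducible, and let $N=d|W|$.
  Then $\xi^{n|W|}=\pm\pi_1\cdots\pi_N$, where each $\pi_k$ is a product of $n$ linearly independent real linear forms.
\end{lemma}

\begin{proof}
  The orbit of a root $\alpha$ spans $(\bbR^n)^*$, so it contains a basis.
  Let $\pi_\alpha$ be the product of that basis.
  The product $\prod_{w\in W}w\beta$ is the same for every $\beta$ in the orbit, and so
  \[
    \prod_{\alpha\in R^+}\prod_{w\in W}w\pi_\alpha
    =\prod_{\alpha\in R^+}\prod_{w\in W}(w\alpha)^n
    =\prod_{w\in W}(w\xi)^n=\pm\xi^{n|W|}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n-over-d}]
  Let $s>-n/d$ be real, so that $t=sd/n>-1$.
  Lemma~\ref{lem:bases} and the inequality of arithmetic and geometric means give
  \[
    |\xi|^s=\Bigl(\prod_{k=1}^N|\pi_k|^t\Bigr)^{1/N}\leq\frac1N\sum_{k=1}^N|\pi_k|^t.
  \]
  Each summand is $|u_1\cdots u_n|^t$ in suitable linear coordinates, and so is integrable against a polynomial times a Gaussian.
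  Hence, for every polynomial $h$, the integral
  \[
    I_h(s)=\int_{\{\xi>0\}}\xi^s\,h\,e^{-|x|^2}\,\dd x
  \]
  converges and is holomorphic for $\re s>-n/d$.

  Choose $P(s)$ with $P(s)\xi^{s+1}=b_\xi(s)\xi^s$, and write $P(s)^*e^{-|x|^2}=\sum_js^jh_je^{-|x|^2}$ with finitely many polynomials $h_j$.
  For large $\re s$, integration by parts has no boundary terms and yields
  \[
    b_\xi(s)I_1(s)=\sum_js^jI_{h_j}(s+1).
  \]
  By the identity theorem this holds whenever $\re s>-n/d$.
  Now let $s$ decrease to $-n/d$.
  The right side stays bounded.
  In polar coordinates,
  \[
    I_1(s)=\frac12\,\Gamma\Bigl(\frac{ds+n}{2}\Bigr)\int_{\{\xi>0,\ |x|=1\}}\xi^s.
  \]
  The last integral stays away from zero, since $\xi$ is bounded on the sphere and $s$ is negative.
  So $I_1(s)\to\infty$, which forces $b_\xi(-n/d)=0$.
\end{proof}

Bapat and Walters reach Theorem~\ref{thm:n-over-d} through a divisibility that is of interest in itself.
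We have not needed it, but it too has a direct proof.
Let $g$ denote $\xi^2$, regarded as an element of the polynomial ring $\bbC[X]^W$.

\begin{theorem}[{\cite[Theorem 2.1]{bap.wal:15}}]
  We have $b_g(s)\mid b_\xi(2s+1)$.
\end{theorem}

\begin{proof}
  With $P(s)$ as above, put $P^-(s)=|W|^{-1}\sum_w\det(w)\,wP(s)w^{-1}$.
  Even powers of $\xi$ are invariant and odd powers are anti-invariant, so
  \[
    P^-(2k+1)\,\xi^{2k+2}=b_\xi(2k+1)\,\xi^{2k+1}\qquad(k=0,1,2,\dots).
  \]
  The operator $P^-$ sends invariant polynomials to anti-invariant ones.
  These vanish on every reflecting hyperplane, so they are $\xi$ times an invariant.
  Thus the coefficient of each power of $s$ in $Q(s)=\xi^{-1}P^-(2s+1)$ preserves $\bbC[X]^W$.
  It is a differential operator on that ring, because its sufficiently long iterated commutators with functions vanish.
  Finally, $Q(s)g^{s+1}=b_\xi(2s+1)g^s$ holds at all integers $s\geq0$, hence identically.
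\end{proof}

\section{Duality and the symmetry of the roots}
\label{sec:duality}

In this section $\xi$ is any nonempty product of pairwise non-proportional linear forms on $X$ that is free in the following sense.

\begin{definition}[K.~Saito, \cite{sai:80}]
  A polynomial vector field $\delta$ is \emph{logarithmic} if $\delta(\xi)/\xi$ is a polynomial, or equivalently if $\delta$ is tangent to each hyperplane of $V(\xi)$.
  We call $\xi$ \emph{free} if there are homogeneous logarithmic fields $\delta_1,\dots,\delta_n$ with $\det(\delta_i(x_j))=\pm\xi$.
\end{definition}

The Vandermonde determinant is free: take $\delta_i=\sum_jx_j^{i-1}\partial_j$.
Note that the determinant of any $n$ logarithmic fields vanishes on each hyperplane, and so is divisible by $\xi$.
By Cramer's rule, every logarithmic field is therefore a $\bbC[X]$-linear combination of the $\delta_i$.

Filter $A$ by giving $x_j$ order $0$ and giving $\partial_j$ and $s$ order $1$.
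Then $\gr A=\bbC[x,y,s]$, where $y_j$ is the symbol of $\partial_j$.
For a logarithmic field $\delta$, set
\[
  \gamma(\delta)=\sum_j\delta(x_j)y_j-s\,\delta(\xi)/\xi.
\]
The operators $L_i=\delta_i-s\,\delta_i(\xi)/\xi$ annihilate $\xi^s$ and have symbols $\gamma_i=\gamma(\delta_i)$.

We use two standard facts about a positively graded polynomial ring over $\bbC$ \cite[Sections 16 and 17]{mat:86}.
Any $r$ homogeneous elements of positive degree whose zero set has codimension $r$ form a regular sequence.
The Koszul complex of a regular sequence has homology only in degree zero.

\begin{lemma}\label{lem:regular}
  The elements $\gamma_1,\dots,\gamma_n,\xi$ form a regular sequence in $\bbC[x,y,s]$.
\end{lemma}

\begin{proof}
  They are homogeneous of positive degree when $\deg x_j=\deg y_j=1$ and $\deg s=2$.
  So it suffices to show that their zero set in $\bbC^{2n+1}$ has dimension at most $n$.

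  Let $(q,y,s)$ be a common zero.
  Since $\gamma$ is $\bbC[X]$-linear, every $\gamma(\delta)$ vanishes there.
  Let $Y$ be the intersection of the $m\geq1$ hyperplanes through $q$, and let $u$ be the product of the factors of $\xi$ that do not vanish at $q$.
  Put $E=\sum_j(x_j-q_j)\partial_j$.
  The fields $uE$ and $u\partial_v$, for $v\in Y$, are logarithmic:
  \[
    uE(\xi)/\xi=mu+E(u),\qquad u\partial_v(\xi)/\xi=\partial_v(u).
  \]
  As $E$ vanishes at $q$, the equation $\gamma(uE)=0$ reads $mu(q)s=0$, so $s=0$.
  The equation $\gamma(u\partial_v)=0$ then gives $\sum_jv_jy_j=0$.
  Thus our point lies in $Y\times Y^\perp\times\{0\}$, one of finitely many subspaces of dimension $n$.
\end{proof}

We now write down a resolution of $A\xi^s$.
On $U=X\setminus V(\xi)$, let $\omega_1,\dots,\omega_n$ be the $1$-forms dual to $\delta_1,\dots,\delta_n$.
Their wedge products $\omega_I$, for $I\subset\{1,\dots,n\}$, are a basis of the forms on $U$.
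The operator
\[
  \nabla_s=\dd-s\,\frac{\dd\xi}{\xi}\wedge
\]
has square zero, and in this basis it reads
\begin{equation}\label{eq:nabla}
  \nabla_s(h\,\omega_I)=\sum_iL_i(h)\,\omega_i\wedge\omega_I+h\,\dd\omega_I.
\end{equation}
A bracket of logarithmic fields is logarithmic, so $\dd\omega_k(\delta_i,\delta_j)=-\omega_k([\delta_i,\delta_j])$ is a polynomial.
Hence each $\dd\omega_I$ has polynomial coefficients in our basis.
It follows that $\nabla_s$ acts on the coefficient columns of $p$-forms by a matrix $D_p(s)$ with entries in $A$, and $D_{p+1}(s)D_p(s)=0$.

Let $K_p$ be the free left $A$-module of row vectors indexed by the $p$-element subsets $I$.
The maps $K_{p+1}\to K_p$, $v\mapsto vD_p(s)$, form a complex
\[
  K(s):\qquad 0\to K_n\to\dots\to K_1\to K_0=A\to0.
\]

\begin{lemma}\label{lem:resolution}
  The complex $K(s)$ is a free resolution of $A\xi^s$.
\end{lemma}

\begin{proof}
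  Give the basis of $K_p$ order $p$.
  By \eqref{eq:nabla}, $\gr K(s)$ is the Koszul complex of $\gamma_1,\dots,\gamma_n$, which is exact in positive degrees by Lemma~\ref{lem:regular}.
  So if $p\geq1$ and the symbol of $v\in K_p$ is a Koszul cycle, subtracting a boundary lowers the order of $v$.
  Repeating this, we reach either zero or an element whose symbol is not a cycle.
  This shows that $K(s)$ is exact in positive degrees.
  For $p=1$ it also shows that every nonzero element of the image $J=\sum_iAL_i$ has its symbol in the ideal $(\gamma_1,\dots,\gamma_n)$.

  Next, $\xi P\in J$ implies $P\in J$.
  Indeed, $\xi$ is a non-zerodivisor modulo that ideal, so the symbol of $P$ lies in it.
  We may therefore lower the order of $P$ by subtracting an element of $J$, and conclude by induction.

  It remains to see that $P\xi^s=0$ implies $P\in J$.
  In $A[\xi^{-1}]$, the $L_i$ generate the same left ideal as the operators $\partial_j-s\,\partial_j(\xi)/\xi$.
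  Modulo this ideal $P$ is congruent to an element of $\bbC[U][s]$, which annihilates $\xi^s$ and so is zero.
  Thus $\xi^kP\in J$ for some $k$, and hence $P\in J$.
\end{proof}

The theorem now says that $\nabla_s$ and $\nabla_{-s-1}$ are adjoint up to sign.

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
  The determinant of the $\delta_i$ is $\pm\xi$, so $\xi\,\omega_1\wedge\dots\wedge\omega_n=\pm\dd x$, where $\dd x=\dd x_1\wedge\dots\wedge\dd x_n$.
  The pairing $(\eta,\zeta)\mapsto\xi\,\eta\wedge\zeta/\dd x$ between $p$-forms and $(n-p)$-forms is therefore given in our basis by a signed permutation matrix $T_p$.

  For a $p$-form $\eta$ and an $(n-1-p)$-form $\zeta$, the Leibniz rule gives
  \[
    \dd(\xi\,\eta\wedge\zeta)=\xi\,\nabla_s\eta\wedge\zeta+(-1)^p\,\xi\,\eta\wedge\nabla_{-s-1}\zeta.
  \]
  Take $s\in\bbC$, and let $\eta$ and $\zeta$ be smooth complex-valued forms of compact support on $U\cap\bbR^n$, with coefficient columns $\varphi$ and $\psi$.
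  The left side integrates to zero, so
  \[
    \int\bigl(D_p(s)\varphi\bigr)^tT_{p+1}\psi\,\dd x
    =(-1)^{p+1}\int\varphi^t\,T_pD_{n-1-p}(-s-1)\psi\,\dd x.
  \]
  Since $s$, $\varphi$, and $\psi$ are arbitrary, we obtain an identity of matrices over $A$:
  \begin{equation}\label{eq:adjoint}
    D_p(s)^*\,T_{p+1}=(-1)^{p+1}\,T_p\,D_{n-1-p}(-s-1).
  \end{equation}
  Here $*$ transposes a matrix and takes the adjoint of each entry.

  By Lemma~\ref{lem:resolution}, the modules $\Ext^p_A(A\xi^s,A)$ are the cohomology of $\Hom_A(K(s),A)$.
  This is the complex of column vectors $c$ with differential $c\mapsto D_p(s)c$.
  By \eqref{eq:adjoint}, the bijections $c\mapsto c^*T_p\in K_{n-p}$ identify it, as a complex of left modules and up to the signs of the differentials, with $K(-s-1)$.
  Substituting $-s-1$ for $s$ in Lemma~\ref{lem:resolution} shows that the latter resolves $A\xi^{-s-1}$.
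  So the cohomology is $A\xi^{-s-1}$ for $p=n$, and zero otherwise.
\end{proof}

The deduction of the symmetry is a variant of the one in \cite[Section 4]{nar:15}.

\begin{proof}[Proof of Corollary~\ref{cor:symmetry}]
  Write $b=b_\xi$.
  Consider the inclusion $A\xi^{s+1}\to A\xi^s$, followed by the map $A\xi^s\to A\xi^{s+1}$ of multiplication by $b(s)$.
  Apply the $\bbC[s]$-linear functor $\Ext^n_A(-,A)$.
  By Theorem~\ref{thm:dual} and its translate under $s\mapsto s+1$, we get $A$-linear maps
  \[
    A\xi^{-s-2}\longrightarrow A\xi^{-s-1}\longrightarrow A\xi^{-s-2}
  \]
  whose composite is multiplication by $b(s)$.

  Each map sends $\xi^{-s}$ to an element of $\bbC[U][s]\xi^{-s}$ that is killed by all the operators $\xi\partial_j+s\,\partial_j(\xi)$, that is, to an element of $\bbC[s]\xi^{-s}$.
  Since $\xi$ acts injectively, the two maps are multiplication by polynomials $c_1(s)$ and $c_2(s)$, with $c_1c_2=b$.
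  The first map shows that $c_1(s)\xi^{-s-2}\in A\xi^{-s-1}$, or equivalently that $c_1(-s-2)\xi^s\in A\xi^{s+1}$.
  Therefore $b(s)\mid c_1(-s-2)\mid b(-s-2)$.
  Comparing leading terms gives $b(-s-2)=\pm b(s)$.
\end{proof}

\end{document}
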